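\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\F{\mathbb F}\def\G{\mathbb G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Central Limit Theorem for Wasserstein costs of dependent sequences in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the transport cost between the empirical measures of the two coordinates of a stationary sequence. If the sequence is absolutely regular and the Kantorovich potentials are unique, this cost, centered at its mean, is asymptotically linear and Gaussian at rate $\sqrt n$. The spaces are arbitrary Polish spaces and the cost function is continuous. The only quantitative assumption is the Doukhan--Massart--Rio condition, which is already optimal for partial sums. Unlike for partial sums, strong mixing cannot replace absolute regularity. In each dimension $d\geqslant5$ we build a bounded sequence, strongly mixing faster than any power, whose quadratic cost has fluctuations of order almost $n^{-2/d}$.\\
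\textit{Keywords:} Central limit theorem -- Wasserstein distance -- Absolute regularity -- Strong mixing -- Assignment problem.\\
\textit{MSC Classification:} 60F05, 60G10, 62G20, 49Q22.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

Berthet, Fort and Klein \cite{BFK} proved a central limit theorem (CLT) for the Wasserstein cost between two distinct laws on $\R$, estimated from i.i.d.\ pairs $(X_i,Y_i)$. They allowed any dependence inside a pair and found that it only changes the limiting variance. Their aim was to compare the outputs of computer codes. Such outputs are often vectors or curves. They are also often read along one trajectory of a Markov chain or of a time-stepping scheme, so that successive pairs are dependent. We ask whether dependence still acts only on the variance in this situation.

For independent observations the multivariate theory is well developed, see the survey \cite{survey}. Del Barrio and Loubes \cite{dBL} obtained a CLT in $\R^d$ for the quadratic cost, centered at its expectation. Del Barrio, Gonz\'alez-Sanz and Loubes \cite{dBGL} extended it to strictly convex costs, with only $2p$ moments for $|x-y|^p$. This centering cannot be avoided for $d\geqslant5$, where the bias may have order $n^{-2/d}$ \cite{MN}. Both proofs rest on the Efron--Stein inequality, hence on independence. For equal laws on the torus, the finer fluctuations were recently found in \cite{FM,Feng}, again for independent points.

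A second route is the delta method \cite{HKSM}. It can be combined with invariance principles for mixing data such as \cite{DMR95}, but it requires the potentials to form a Donsker class. For the quadratic cost on a cube this fails as soon as $d\geqslant4$. The limit theorems of \cite{Dede,DM,BDM} for stationary sequences concern $W_1$ on the line. To our knowledge, no CLT was available for serially dependent data outside the Donsker regime.

The answer turns out to depend on the notion of mixing. Under absolute regularity the CLT holds in every dimension, finite or not, under the same condition as for an ordinary average (Theorem~\ref{main}). Under strong mixing it holds on the line (Proposition~\ref{line}) and fails in every dimension $d\geqslant5$, even for bounded data with super-polynomial mixing rates (Theorem~\ref{counter}).

\subsection{Setting}

Let $\mathcal X,\mathcal Y$ be Polish spaces and let $Z_i=(X_i,Y_i)$, $i\in\Z$, be a strictly stationary sequence in $\mathcal X\times\mathcal Y$. Denote by $\Pi$ the law of $Z_0$ and by $F,G$ its marginals. For a cost function $c$ put
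\[
W_c(F,G)=\inf_\pi\int c\,d\pi ,
\]
where $\pi$ runs over the couplings of $F$ and $G$. With $\F_n,\G_n$ the empirical measures of $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$, the statistic of interest is
\[
\mathbb W_n=W_c(\F_n,\G_n)=\frac1n\min_{\varsigma}\sum_{i=1}^n c(X_i,Y_{\varsigma(i)}),
\]
the minimum being over permutations. The two samples may depend on each other.

\subsection{Overview of the paper}

\noindent\textbf{Organization.} Section~\ref{sec:hyp} lists the assumptions, Section~\ref{sec:main} the results and Section~\ref{sec:concl} some open questions. The proofs are in Section~\ref{sec:proof}, except for three auxiliary lemmas proved in Section~\ref{sec:app}.\smallskip

\noindent\textbf{About the assumptions.} Condition $(C)$ provides an envelope for the cost, $(M)$ balances the tail of this envelope against the mixing rate, and $(U)$ asks for unique potentials. None of them involves a dimension, an entropy, a density or the convexity of the cost.\smallskip

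\noindent\textbf{Method.} As in \cite{dBL}, we subtract the linear statistic given by the potentials and show that the remainder has small fluctuations. We replace the observations one at a time by those of an independent copy. The increments are no longer orthogonal, and we expand the square in the manner of Dedecker and Rio \cite{DR}. Each cross term then splits into pieces that see only a past and a future separated by a gap. Moment bounds for separately Lipschitz functions are known for some Markov and dynamical models, see e.g.\ \cite{GM}. Here, however, the influence of an observation has no bound in terms of that observation, since it depends on the partner to which it is matched. The main step is to control this influence without loss. We do so by combining stationarity with Shapley's theorem \cite{Sh} that points on the same side of an assignment problem are substitutes.

The counterexample uses a principle from communication complexity: a correlation carried by an inner product can be almost invisible to product events \cite{CG}. We place such correlations in small polygons, where the optimal matching detects them.

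\section{Notation and assumptions}\label{sec:hyp}
\subsection{Notation}

For $l\geqslant1$, the absolute regularity coefficient $\beta_l$ is the total variation distance between the law of $((Z_i)_{i\leqslant0},(Z_i)_{i\geqslant l})$ and the product of its two marginals. The strong mixing coefficient is
\[
\alpha_l=\sup\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\sigma(Z_i,i\leqslant0),\ B\in\sigma(Z_i,i\geqslant l)\}\leqslant\beta_l .
\]
We set $\alpha_0=\beta_0=1$. Intervals of indices are intervals of integers.

A \emph{Kantorovich pair} consists of Borel functions $\varphi\in L^1(F)$ and $\psi\in L^1(G)$, with values in $[-\infty,\infty)$, such that $\varphi(x)+\psi(y)\leqslant c(x,y)$ on the product of the supports and $\int\varphi\,dF+\int\psi\,dG=W_c(F,G)$.

\subsection{Assumptions}
\subsubsection{Condition $(C)$}
\[
(C)\quad c\text{ is continuous and }|c(x,y)|\leqslant a(x)+b(y)\text{ for some continuous }a,b\geqslant1.
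\]
We write $\Lambda=a(X_0)+b(Y_0)$ and
\[
Q(r)=\inf\{t:\P(\Lambda>t)\leqslant r\},\qquad \Theta(\delta)=\int_0^\delta Q^2(r)\,dr .
\]
If $\E\Lambda<\infty$, optimal couplings and Kantorovich pairs exist \cite[Theorems 4.1 and 5.10]{Vi}.

\subsubsection{Condition $(M)$}
\[
(M)\quad \sum_{l\geqslant0}\Theta(\beta_l)<\infty .
\]
This is the condition of Doukhan, Massart and Rio. We use their theorem \cite{DMR94} in the following form. If a stationary real sequence satisfies it, with $\alpha_l$ in place of $\beta_l$ and $Q$ the tail quantile function of its modulus, then its covariances are absolutely summable and its centered partial sums obey Donsker's invariance principle.

\begin{example}
Each of the following implies $(M)$, see \cite{Rio}.
\begin{itemize}
\item $\Lambda$ is bounded and $\sum\beta_l<\infty$.
\item $\E\Lambda^r<\infty$ for some $r>2$ and $\sum l^{2/(r-2)}\beta_l<\infty$.
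\item $\E\Lambda^2\log\Lambda<\infty$ and $\beta_l$ decreases geometrically, as for a stationary geometrically ergodic Markov chain.
\item $\E\Lambda^2<\infty$ and the sequence is finitely dependent.
\end{itemize}
\end{example}

\subsubsection{Condition $(U)$}
\[
(U)\quad \text{All Kantorovich pairs give, a.s., the same value to }\varphi(X_0)+\psi(Y_0).
\]
We then put $h(x,y)=\varphi(x)+\psi(y)$, so that $\E h(Z_0)=W_c(F,G)$.

\begin{example}\label{exU}
Let $c(x,y)=|x-y|^p$ on $\R^d$ with $p>1$, and let $F,G$ have $p$ moments. Suppose that $F$ is carried by a connected open set on which it has a positive density. Then potentials are unique up to a constant \cite[Section 2]{dBGL}, so $(U)$ holds.
\end{example}

\section{Statement of the results}\label{sec:main}
\subsection{A central limit theorem}

\begin{theorem}\label{main}
Under $(C)$ and $(M)$ we have $\E|\mathbb W_n-\E\mathbb W_n|=O(n^{-1/2})$. If moreover $(U)$ holds, then
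\[
\sqrt n\;\E\Big|\mathbb W_n-\E\mathbb W_n-\frac1n\sum_{i=1}^n\big(h(Z_i)-W_c(F,G)\big)\Big|\longrightarrow0
\]
and
\[
\sqrt n\,(\mathbb W_n-\E\mathbb W_n)\rightarrow_{law}\mathcal N(0,\sigma^2),\qquad
\sigma^2=\sum_{l\in\Z}\Cov(h(Z_0),h(Z_l)),
\]
where the series converges absolutely.
\end{theorem}

In particular the CLT holds for $W_p^p$, $p>1$, in every $\R^d$, as soon as $F$ is as in Example~\ref{exU} and $1+|X_0|^p+|Y_0|^p$ satisfies $(M)$. For i.i.d.\ pairs this means $2p$ finite moments, as in \cite{dBGL}.

\begin{remark}
If $G=\delta_{y_0}$, then $(U)$ holds and $\mathbb W_n$ is the average of the $c(X_i,y_0)$. The Markov chains constructed in \cite{DMR94} show that, for polynomial mixing rates, $(M)$ is optimal for such averages. It is therefore optimal in Theorem~\ref{main}.
\end{remark}

Since $\E\mathbb W_n\geqslant W_c(F,G)$, the theorem yields an upper confidence bound for the true cost. This is the bound needed to certify that two laws are close. With the batching device of \cite{IM}, neither the potentials nor $\sigma$ have to be estimated.

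\begin{corollary}\label{batch}
Assume $(C)$, $(M)$, $(U)$ and $\sigma>0$. Fix $k\geqslant2$. Let $\overline W$ and $S$ be the sample mean and standard deviation of the costs computed on $k$ consecutive blocks of length $n$. Then $\sqrt k\,(\overline W-\E\mathbb W_n)/S$ converges in law to a Student variable $T$ with $k-1$ degrees of freedom, and for $t>0$
\[
\limsup_{n\to\infty}\P\big(W_c(F,G)>\overline W+tS/\sqrt k\big)\leqslant\P(T>t).
\]
\end{corollary}

\subsection{Strongly mixing sequences}

On the line strong mixing suffices, and one can center at the true cost.

\begin{proposition}\label{line}
Let $c(x,y)=|x-y|^p$ on $\R$ with $p>1$, and let the support of $F$ be an interval. If $\Lambda=1+|X_0|^p+|Y_0|^p$ satisfies
\begin{equation}\label{L21}
\int_0^\infty\Big(\sum_{l\geqslant0}\min\big(\alpha_l,\P(\Lambda>t)\big)\Big)^{1/2}dt<\infty,
\end{equation}
then $\sqrt n\,(\mathbb W_n-W_c(F,G))\rightarrow_{law}\mathcal N(0,\sigma^2)$, where $\sigma^2$ is computed from any Kantorovich pair.
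\end{proposition}

Condition \eqref{L21} is the one used for $W_1$ in \cite{DM}. For i.i.d.\ pairs it reads $\int\sqrt{\P(\Lambda>t)}\,dt<\infty$, which \cite{BFK} singles out as almost minimal. In high dimension the situation is different.

\begin{theorem}\label{counter}
Let $c(x,y)=|x-y|^2$ on $\R^d$ with $d\geqslant5$. Let $0<\eta<\frac12-\frac2d$ and $e\in\R^d$. There is a strictly stationary sequence $(X_i,Y_i)$ with the following properties.
\begin{enumerate}
\item $F$ is a discrete law with support $[0,1]^d$, $G$ is its translate by $e$, and $(U)$ holds.
\item $\alpha_l=O(l^{-r})$ for every $r>0$. Each of the sequences $(X_i)$ and $(Y_i)$, taken alone, is absolutely regular with coefficients $O(l^{-r})$ for every $r>0$.
\item For infinitely many $n$,
\[
\inf_{z\in\R}\P\big(|\mathbb W_n-z|>n^{-2/d-\eta}\big)\geqslant\tfrac14 .
\]
\end{enumerate}
In particular $\sqrt n\,(\mathbb W_n-z_n)$ is not tight, whatever the constants $z_n$.
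\end{theorem}

Thus a very weak dependence between two well behaved samples can change the order of the fluctuations, and not only the variance.

\section{Conclusion}\label{sec:concl}

For absolutely regular data, an empirical transport cost with unique potentials fluctuates like an average, under the same assumption and in any dimension. For strongly mixing data this is false. We leave three questions open. The first is whether summable strong mixing suffices in dimensions $2$, $3$ and $4$. The second is whether exponential strong mixing suffices in every finite dimension; the rate in Theorem~\ref{counter} is not exponential. The third is to find the limit laws when $(U)$ fails, in which case Theorem~\ref{main} gives only tightness.

\section{Proofs}\label{sec:proof}
\subsection{Proof of Theorem \ref{main}}

Constants $C$ may change from line to line, but they depend neither on $n$ nor on any time index. We may assume that $\mathcal X,\mathcal Y$ are the supports of $F,G$. Only upper bounds on the mixing coefficients are used. We can therefore enlarge the $\beta_l$ so that they are positive and nonincreasing while $(M)$ remains true. Since $Q\geqslant1$ we have $\sum\beta_l<\infty$, and the sequence is ergodic.

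\subsubsection{Surplus and domination}

Define the surplus $s(x,y)=a(x)+b(y)-c(x,y)\geqslant0$ and let $\mathcal V(F,G)=\max_\pi\int s\,d\pi$. The sum $\mathbb W_n+\mathcal V(\F_n,\G_n)$ is the average of the $a(X_i)+b(Y_i)$, whose variance is $O(1/n)$. It is thus enough to prove the theorem for $\mathcal V(\F_n,\G_n)$, with Kantorovich pairs replaced by the \emph{dual pairs} $(u,v)=(a-\varphi,b-\psi)$. These are the integrable pairs such that $u(x)+v(y)\geqslant s(x,y)$ and $\int u\,dF+\int v\,dG=\mathcal V(F,G)$. Having defined $s$, we double $a$ and $b$. Then $(M)$ still holds and
\[
0\leqslant s(x,y)\leqslant a(x)+b(y).
\]

Say that a random variable $\xi$ is \emph{dominated} if
\[
\E(|\xi|-Ct)_+\leqslant C\,\E(\Lambda-t)_+\quad\text{for all }t\geqslant0 .
\]
This property depends only on the law of $\xi$. It is preserved by sums of boundedly many terms and by conditional expectations.

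\begin{lemma}\label{weight}
If $\xi$ is dominated and $w$ is a random variable with $0\leqslant w\leqslant1$ and $\E w\leqslant\delta\leqslant1$, then $\E\,w\xi^2\leqslant C\,\Theta(\delta)$.
\end{lemma}

Fix a dual pair and, for the rest of this proof, put $h(x,y)=u(x)+v(y)$. Since $\inf u+\inf v\geqslant0$, we may shift constants so that $u,v\geqslant0$. Let $\pi^*$ be an optimal coupling. We have $u(x)+v(y)=s(x,y)$ for $\pi^*$-almost all $(x,y)$, so that $u(x)$ and $v(y)$ are then both at most $a(x)+b(y)$. Hence
\begin{equation}\label{hdom}
\E(h(Z_0)-4t)_+\leqslant4\,\E(\Lambda-t)_+,\qquad t\geqslant0 .
\end{equation}
By Lemma~\ref{weight}, the sequence $h(Z_i)$ satisfies the condition of \cite{DMR94}. It remains to control $n\mathcal V(\F_n,\G_n)-\sum h(Z_i)$.

\subsubsection{Linearization}

\noindent\textbf{Step 1: Truncation.}
We use the truncation levels that are customary under $(M)$, see \cite{Rio}. For $0<r<1$ let $N(r)=\#\{l\geqslant0:\beta_l>r\}$, so that $\int_0^1NQ^2<\infty$. The function $NQ$ is nonincreasing, right-continuous and unbounded near $0$. Put
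\[
r_n=\inf\{r:N(r)Q(r)\leqslant\varepsilon_n\sqrt n\},\qquad q=N(r_n),\qquad M=Q(r_n),
\]
where $\varepsilon_n\to0$ so slowly that $r_n\to0$ and $\varepsilon_n^{-1}\int_0^{r_n}NQ^2\to0$. Then $q\to\infty$, $\beta_q\leqslant r_n$ and $qM\leqslant\varepsilon_n\sqrt n$. Since $NQ>\varepsilon_n\sqrt n$ on $(0,r_n)$,
\begin{equation}\label{T1}
\sqrt n\,\E(\Lambda-M)_+\leqslant\sqrt n\int_0^{r_n}Q\leqslant\frac1{\varepsilon_n}\int_0^{r_n}NQ^2\longrightarrow0 .
\end{equation}
Since $Q\geqslant M$ on $(0,r_n)$, we also have, for $l\geqslant q$ and $t\geqslant0$,
\begin{equation}\label{T2}
M^2\beta_l\leqslant\Theta(\beta_l),\qquad\beta_q(M-t)_+\leqslant\E(\Lambda-t)_+ .
\end{equation}

Let $s_n=\min(s,2M)$ and $h_n=\min(h,4M)$. As $M$ tends to the essential supremum of $\Lambda$, $s_n\to s$ uniformly on compact sets. For finite families $A$ in $\mathcal X$ and $B$ in $\mathcal Y$, let $V(A,B)$ be the largest total $s_n$-surplus of a partial matching between $A$ and $B$. If $|A|=|B|$, it is attained by a perfect matching. For a finite set of indices $I$ write $X_I=(X_i)_{i\in I}$, and likewise $Y_I$ and $Z_I$. Put
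\[
V(I)=V(X_I,Y_I),\qquad f(I)=V(I)-\sum_{i\in I}h_n(Z_i).
\]
The same formula defines $f$ on any finite family of pairs. Adding one pair changes $f$ by at most $4M$.

We have $s-s_n\leqslant(a-M)_++(b-M)_+$. Together with \eqref{hdom} and \eqref{T1}, this gives
\begin{equation}\label{reduce}
\E\Big|n\mathcal V(\F_n,\G_n)-\sum_{i=1}^nh(Z_i)-f([1,n])\Big|=o(\sqrt n).
\end{equation}
We shall prove that $\Var f([1,n])$ is $O(n)$, and $o(n)$ under $(U)$.\medskip

\noindent\textbf{Step 2: The gain due to one observation.}
Let $g(x\mid A,B)=V(A\cup\{x\},B)-V(A,B)$.

\begin{lemma}[Shapley \cite{Sh}]\label{shapley}
The gain $g(x\mid A,B)$ is nonincreasing in $A$ and nondecreasing in $B$, for inclusion.
\end{lemma}

\begin{lemma}\label{gain}
Let $q\leqslant m\leqslant n$, $0\leqslant m'\leqslant n$ and $m+m'\geqslant n/2$.
\begin{enumerate}
\item If $I\subset[-2n,2n]\setminus\{0\}$ and either $I$ or $-I$ contains $[1,m]\cup(-q-m',-q]$, then $f(I\cup\{0\})-f(I)$ is dominated.
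\item Consider the family formed by $Z_{[1,m]}$, or by $Z_{[-m,-1]}$, together with $m'$ consecutive terms of an independent copy of the sequence. The increment of $f$ when $Z_0$ is added to this family is dominated.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Reversing time if necessary, assume that $I$ contains the given set. There is a set $J\subset[1,n]$ with $|J|\geqslant n/8$ and a total order $\prec$ on $J$ such that
\begin{equation}\label{order}
i\prec j\ \Longrightarrow\ i-j\in I .
\end{equation}
Indeed, if $m\geqslant n/4$, take $J=[1,m]$ in decreasing order. Otherwise $m'\geqslant n/4$, and we let $J$ be the part of $[1,m']$ covered by the blocks $(2rq,2rq+q]$, $r\geqslant0$. We order the blocks from left to right, and the points of each block from right to left. If $i\prec j$, then $i-j$ lies in $[1,q)$ or in $(-m',-q)$, as required.

Let $B=[-2n,3n]$ and $g_j=g(X_j\mid X_{\{i\prec j\}},Y_B)$ for $j\in J$. By \eqref{order} and Lemma~\ref{shapley},
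\begin{equation}\label{shift}
g(X_j\mid X_{I+j},Y_{I+j})\leqslant g_j .
\end{equation}
Fix $t\geqslant0$ and let $S=\{j\in J:g_j>a(X_j)+t\}$. Deleting the points of $J\setminus S$ can only increase the gains, which then telescope. Therefore
\[
\sum_{j\in S}g_j\leqslant V(X_S,Y_B)\leqslant\sum_{j\in S}(a(X_j)+t)+\sum_{i\in B}(b(Y_i)-t)_+ ,
\]
that is,
\[
\sum_{j\in J}(g_j-a(X_j)-t)_+\leqslant\sum_{i\in B}(b(Y_i)-t)_+ .
\]
Take expectations, and use \eqref{shift}, stationarity and $|B|\leqslant6n$. We get
\[
\E\big(g(X_0\mid X_I,Y_I)-a(X_0)-t\big)_+\leqslant48\,\E(\Lambda-t)_+ .
\]
Thus $V(X_{I\cup\{0\}},Y_I)-V(I)$ is dominated. Exchanging the two sides shows that $V(I\cup\{0\})-V(X_{I\cup\{0\}},Y_I)$ is dominated too. So is $h_n(Z_0)$, by \eqref{hdom}.

2. The law of the family, together with $Z_0$, is within $\beta_q$ in total variation of the one in part 1, with $I$ or $-I$ equal to $[1,m]\cup(-q-m',-q]$. The increment is bounded by $4M$. For $C\geqslant4$, the change in the expectation that defines domination is thus at most $4\beta_q(M-t)_+$, and \eqref{T2} applies.
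\end{proof}

\noindent\textbf{Step 3: A variance identity.}
Let $Z'$ be an independent copy of the whole sequence $Z$. Put
\[
H_k=(Z_1,\dots,Z_k,Z'_{k+1},\dots,Z'_n),\quad\Delta_k=f(H_k)-f(H_{k-1}),\quad\xi_k=\E(\Delta_k\mid Z).
\]
Then $\xi_k$ is a function of $Z_{[1,k]}$, and
\[
\sum_{k=1}^n\xi_k=f(H_n)-\E f(H_n),\qquad\sum_{j>k}\xi_j=\E\big(f(H_n)-f(H_k)\mid Z\big).
\]
For $k<j\leqslant n$ define
\[
\gamma_{k,j}=f(Z_{[1,k]},Z_{[j,n]})-f(Z_{[1,k]},Z_{(j,n]}),\qquad
\gamma'_{k,j}=f(Z_{[1,k]},Z'_{[j,n]})-f(Z_{[1,k]},Z'_{(j,n]}).
\]
Telescoping gives $f(H_n)-f(H_k)=\sum_{j>k}(\gamma_{k,j}-\gamma'_{k,j})$. Expanding the square of $\sum\xi_k$, we obtain
\begin{equation}\label{identity}
\Var f([1,n])=\sum_k\E\xi_k^2+2\sum_{k<j}R_{k,j},\qquad R_{k,j}=\E\,\xi_k\gamma_{k,j}-\E\,\xi_k\gamma'_{k,j}.
\end{equation}

The two expectations in $R_{k,j}$ integrate the same function, first against the law $\mu$ of $(Z_{[1,k]},Z_{[j,n]})$ and then against the product $\nu$ of its marginals. Write $\mu-\nu=w\mu-w'\nu$, where $0\leqslant w,w'\leqslant1$ and both measures on the right have mass at most $\beta_{j-k}$. Since $|\xi_k|\leqslant8M$, we always have
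\begin{equation}\label{crude}
|R_{k,j}|\leqslant64M^2\beta_{j-k}.
\end{equation}
The indices $k$ outside $\mathcal I=(q,n-2q]$ therefore contribute at most $CqM^2=o(n)$ to \eqref{identity}.

Let $k\in\mathcal I$ and $n$ be large. The variable $\Delta_k$ is the difference of the increments obtained by adding $Z_k$, or $Z'_k$, to $(Z_{[1,k)},Z'_{(k,n]})$. Both are dominated, by the second part of Lemma~\ref{gain} with $(m,m')=(k-1,n-k)$ and $(n-k,k-1)$ respectively. Hence $\Delta_k$ and $\xi_k$ are dominated. Suppose that $j-k\leqslant q$. Then $\gamma_{k,j}$ is dominated by the first part, with $(m,m')=(n-j,j-q)$. Also $\gamma'_{k,j}$ is dominated by the second part, with $(m,m')=(n-j,k)$. Applying Lemma~\ref{weight} with the weights $w,w'$, or else the Cauchy--Schwarz inequality, we get
\[
|R_{k,j}|\leqslant C\,\Theta(\beta_{j-k}),\qquad|R_{k,j}|\leqslant C(\E\Delta_k^2)^{1/2}.
\]
The first bound also holds for $j-k>q$, by \eqref{crude} and \eqref{T2}. Consequently, for each fixed $L$,
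\begin{equation}\label{varbound}
\frac1n\Var f([1,n])\leqslant\chi_n+CL\sqrt{\chi_n}+C\sum_{l>L}\Theta(\beta_l)+o(1),\qquad
\chi_n=\frac1n\sum_{k\in\mathcal I}\E\Delta_k^2 .
\end{equation}
By Lemma~\ref{weight}, $\chi_n$ is bounded. In view of \eqref{reduce}, this proves the first assertion of the theorem.\medskip

\noindent\textbf{Step 4: Removing a short window.}
From now on we assume $(U)$. Fix $L\geqslant1$. Write $T=[1,n+L]$ and $E_k=[k,k+L)$.

\begin{lemma}\label{window}
For every $\varepsilon>0$,
\[
\frac1n\sum_{k=1}^{n+1}\P\big(|f(T)-f(T\setminus E_k)|>\varepsilon\big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Since $\E(h-h_n)(Z_0)\to0$, we may replace $h_n$ by $h$ in the definition of $f$.

\emph{Limits of empirical potentials.} By the ergodic theorem, almost surely $\F_n\to F$ and $\G_n\to G$ weakly, and the empirical means of $a$ and $b$ converge to their expectations. Fix such a realization. Let $I_n\subset T$ miss at most $L$ indices. By linear programming duality there are $u_n,v_n\geqslant0$ such that
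\[
u_n(X_i)+v_n(Y_j)\geqslant s_n(X_i,Y_j)\ \ (i,j\in I_n),\qquad\sum_{i\in I_n}\big(u_n(X_i)+v_n(Y_i)\big)=V(I_n).
\]
At a repeated point we keep the smallest dual variable, so that $u_n,v_n$ are functions. Extend them by $+\infty$ outside $X_{I_n}$ and $Y_{I_n}$.

Every subsequence has a further subsequence along which $u_n$ and $v_n$ $\Gamma$-converge to lower semicontinuous functions $\bar u,\bar v\geqslant0$ \cite[Theorem 8.5]{DalMaso}. This means that $\liminf u_n(x_n)\geqslant\bar u(x)$ whenever $x_n\to x$, and that $u_n(x_n)\to\bar u(x)$ for some sequence $x_n\to x$. The second property gives $\bar u(x)+\bar v(y)\geqslant s(x,y)$. The first, with Skorokhod's representation and Fatou's lemma, gives
\[
\int\bar u\,dF+\int\bar v\,dG\leqslant\liminf\frac{V(I_n)}n\leqslant\mathcal V(F,G).
\]
The last inequality holds because the normalized optimal matchings are tight, their limit points are couplings of $F$ and $G$, and $s\leqslant a+b$ is uniformly integrable along them. Hence $(\bar u,\bar v)$ is a dual pair.

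\emph{A compact set on which all limits agree.} Given $\delta>0$, take a compact subset $K_0$ of the support of $\pi^*$ with $\pi^*(K_0)>1-\delta$. Let $K_1,K_2$ be its projections, and let $K$ be the support of the restriction of $\Pi$ to $K_1\times K_2$. Then $\Pi(K)>1-2\delta$.

Let $(\bar u,\bar v)$ be any nonnegative lower semicontinuous dual pair. The set $\{\bar u+\bar v\leqslant s\}$ is closed and has full $\pi^*$-measure, so $\bar u(x)=s(x,y)-\bar v(y)$ on $K_0$. The left side is lower and the right side upper semicontinuous. By compactness, $\bar u$ is continuous on $K_1$, and likewise $\bar v$ on $K_2$. By $(U)$ and the definition of $K$, the function $\bar u(x)+\bar v(y)$ is then the same \emph{everywhere} on $K$ for all such pairs. After a change on a null set, $h$ coincides on $K$ with this continuous function.

\emph{Good windows.} Fix an optimal perfect matching for $V(T)$. Call $j\in T$ good if $Z_j\in K$, the partner of $X_j$ lies in $K_2$ and the partner of $Y_j$ lies in $K_1$. At most $3\#\{j\in T:Z_j\notin K\}$ indices are not good. Almost surely, the proportion of windows $E_k$ containing such an index is therefore at most $6L\delta+o(1)$. Since $\delta$ is arbitrary, it suffices to prove that, almost surely,
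\begin{equation}\label{loss}
V(T)-V(T\setminus E)-\sum_{j\in E}h(Z_j)\longrightarrow0
\end{equation}
along every sequence of windows $E$ made of good indices.

We may pass to a subsequence along which the following hold. The $L$ pairs of $E$ converge to $z_1,\dots,z_L\in K$. Their partners converge. The pattern of the edges inside $E$ is constant. The potentials $(u_n,v_n)$ of $T$ and $(u_n',v_n')$ of $T\setminus E$ $\Gamma$-converge to $(\bar u,\bar v)$ and $(\bar u',\bar v')$. Then $\sum_Eh(Z_j)\to\sum_rh(z_r)$.

The pair $(u_n,v_n)$ is feasible for $T\setminus E$. Hence
\[
V(T)-V(T\setminus E)\geqslant\sum_{j\in E}\big(u_n(X_j)+v_n(Y_j)\big),
\]
and the lower limit of the right side is at least $\sum_rh(z_r)$. Conversely, summing over the edges $(i,j)$ of the matching,
\[
V(T)-V(T\setminus E)=\sum_{(i,j)}\big(s_n(X_i,Y_j)-u_n'(X_i)\mathbf 1_{i\notin E}-v_n'(Y_j)\mathbf 1_{j\notin E}\big).
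\]
Edges that do not meet $E$ give nonpositive terms. Any other edge has a limit $(x,y)$. If only $i$ is in $E$, the upper limit of its term is at most $s(x,y)-\bar v'(y)\leqslant\bar u'(x)$. If only $j$ is in $E$, it is at most $\bar v'(y)$. If both are, it is at most $\bar u'(x)+\bar v'(y)$. These bounds add up to $\sum_rh(z_r)$, which proves \eqref{loss}.
\end{proof}

\noindent\textbf{Step 5: Conclusion.}
The law of $(Z_{[1,k]},Z'_{[k,n]})$ is within $\beta_L$ of that of $(Z_{[1,k]},Z_{[k+L,n+L]})$. This substitution turns $\Delta_k$ into $f(T\setminus E_{k+1})-f(T\setminus E_k)$. By Lemma~\ref{window}, for every $\varepsilon>0$ the average
\[
p_n=\frac1n\sum_{k=1}^n\P(|\Delta_k|>\varepsilon)
\]
satisfies $\limsup p_n\leqslant\beta_L$. As $L$ is arbitrary, $p_n\to0$. Lemma~\ref{weight} and the concavity of $\Theta$ give $\chi_n\leqslant\varepsilon^2+C\,\Theta(p_n)$, so that $\chi_n\to0$. Letting $n\to\infty$ and then $L\to\infty$ in \eqref{varbound}, we find $\Var f([1,n])=o(n)$. With \eqref{reduce} this is the linearization. The CLT follows from \cite{DMR94}.\qed

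\subsection{Proof of Corollary \ref{batch}}

Apply the linearization to each block and the invariance principle to $h(Z_i)$. The $k$ costs, centered at $\E\mathbb W_n$ and multiplied by $\sqrt n$, converge jointly to independent $\mathcal N(0,\sigma^2)$ variables. This gives the Student limit. By weak duality $\mathbb W_n\geqslant n^{-1}\sum h(Z_i)$, whence $\E\mathbb W_n\geqslant W_c(F,G)$ and the second claim.\qed

\subsection{Proof of Proposition \ref{line}}

Put $\omega(r)^2=2\sum_{l\geqslant0}\min(\alpha_l,r)$. The function $\omega(r)/r$ is nonincreasing. The empirical frequency of a half-line of probability $r$ has variance at most $\omega(r)^2/n$. By \eqref{L21} and monotonicity, $t\,\omega(\P(\Lambda>t))$ is bounded, so
\[
\sum_l\Theta(\alpha_l)=\int_0^\infty t\,\omega(\P(\Lambda>t))^2dt<\infty .
\]
As in the proof of Theorem~\ref{main}, $h(Z_0)$ is dominated and the sums of the $h(Z_i)$ obey the CLT. Since $\mathbb W_n-n^{-1}\sum h(Z_i)\geqslant0$, it suffices to show that $\E\mathbb W_n-W_c(F,G)=o(n^{-1/2})$.

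Identify laws with distribution functions. The quantile coupling is optimal, which gives
\[
W_c(F,G)=\iint_{x<y}p(p-1)(y-x)^{p-2}\big[(F(x)-G(y))_++(G(x)-F(y))_+\big]\,dx\,dy .
\]
The two terms are handled alike, so consider
\[
b_n(x,y)=\E(\F_n(x)-\G_n(y))_+-(F(x)-G(y))_+\geqslant0 .
\]
This quantity is unchanged if both differences change sign. For nonnegative variables $U,U'$ with means $r\leqslant r'$ and $r'>0$, we have
\[
(U-U')_+\leqslant|U-r|+\frac r{r'}|U'-r'| .
\]
Apply this to $\F_n(x)$ and $\G_n(y)$, in the appropriate order, and then to their complements to $1$. With $z=\max(-x,y)$ we obtain
\[
\sqrt n\,b_n(x,y)\leqslant2\,\omega\big(\min\{F(x),G(y),1-F(x),1-G(y)\}\big)\leqslant2\,\omega(\P(\Lambda>z^p)).
\]
The image of the integrating measure under $z$ is $2^ppz^{p-1}dz$, so this bound is integrable by \eqref{L21}.

If $F(x)\ne G(y)$, then $b_n\leqslant\Var(\F_n(x)-\G_n(y))/|F(x)-G(y)|=O(1/n)$. If $F(x)=G(y)\in\{0,1\}$, then $b_n=0$. The remaining set is Lebesgue null, because $F$ takes each value in $(0,1)$ at most once. Dominated convergence ends the proof.\qed

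\subsection{Proof of Theorem \ref{counter}}

The building block is the following lemma, in which $O$ is the list of $2m$ copies of the origin.

\begin{lemma}\label{gadget}
Let $m\geqslant4$ be even. There are lists $A(w)$ and $B(w)$ of $2m$ points in the ball of radius $5/4$ of $\R^3$, indexed by $w\in\{-1,1\}^m$, and a law $\varrho$ for a pair $(w,w')$, with two properties.
\begin{enumerate}
\item The marginals of $\varrho$ are uniform, and its maximal correlation is at most $2^{-m/2}$.
\item Let $\Phi(w,w')$ be the least quadratic cost of a perfect matching between $A(w)\cup O$ and $O\cup B(w')$. The mean of $\Phi$ under $\varrho$ exceeds its mean under the uniform law by at least $1/(16m^4)$.
\end{enumerate}
\end{lemma}

We also use two standard facts on a sequence of independent pairs of $\sigma$-fields \cite[Section 5]{Br}. The strong mixing coefficient between the two generated $\sigma$-fields is at most the sum of the individual coefficients. Their maximal correlation is the supremum of the individual ones.\medskip

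\noindent\textbf{Step 1: Construction.}
The sequence is a superposition of independent \emph{layers} $k=1,2,\dots$ Layer $k$ has parameters
\[
n=n_k,\qquad m=m_k=2\lceil\log^2n\rceil,\qquad\lambda=\lambda_k=n^{-\eta/3},\qquad\delta=\delta_k=n^{-1/d}.
\]
Let $\mathcal A_{k-1}$ be the finite set consisting of $0$ and of all the points that the previous layers can emit. The \emph{sites} of layer $k$ are the points of $\delta\Z^d\cap[0,1]^d$ at distance at least $\delta$ from $\mathcal A_{k-1}$ and from the boundary of the cube. With $n_0=1$ and $m_0=0$, choose $n_k\geqslant2n_{k-1}$ so large that $m_k\geqslant4$, the number of sites lies in $[n_k/2,n_k]$, the points of $\mathcal A_{k-1}$ are at least $\delta_k$ apart, and
\begin{equation}\label{choice}
(n_{k-1}+2m_k)\lambda_k\leqslant2^{-k},\qquad|\mathcal A_{k-1}|\sqrt{2n_{k-1}+4m_{k-1}+1}\leqslant\log n_k .
\end{equation}

In layer $k$, each time $t\in\Z$ is independently a \emph{start} with probability $\lambda$. Each start receives a uniform site and a uniform type in $\{1,2,3,4\}$, independently. These data form the \emph{skeleton}. Independently of the skeleton and of the other times, each time is a \emph{trigger} with probability $1/n$. Let $\mathcal K$ be the $\sigma$-field generated by the skeleton and the triggers.

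Two starts $t<t'\leqslant t+n$ are \emph{linked} if they are consecutive starts at the same site, their types are $1$ and $2$ in this order, and $(t,t']$ contains a trigger. Linked pairs are disjoint, and whether $t$ and $t'$ are linked depends only on the data in $[t,t']$. Given $\mathcal K$, each start receives a \emph{mark} in $\{-1,1\}^m$. The marks of a linked pair have law $\varrho$, the other marks are uniform, and all these choices are independent.

A start with mark $w$ carries $2m$ pairs of points. According to its type $1,2,3,4$, they are read off the lists
\[
(A(w),O),\qquad(O,B(w)),\qquad(O,A(w)),\qquad(B(w),O),
\]
after scaling by $\delta/10$ and translating to the site. Here $\R^3$ is viewed as a subspace of $\R^d$. A start $t$ \emph{covers} the times in $[t,t+2m)$. By \eqref{choice}, almost surely only finitely many layers cover a given time $i$. Take the highest of them and its latest start $t$ covering $i$, and let $(X_i,Y_i^\circ)$ be the $(i-t+1)$-th pair carried by $t$. If no layer covers $i$, put $X_i=Y_i^\circ=0$. Finally let $Y_i=Y_i^\circ+e$. The sequence is strictly stationary.\medskip

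\noindent\textbf{Step 2: Marginals.}
Given $\mathcal K$, each single mark is uniform. By the symmetry of the types, $X_i$ and $Y_i^\circ$ have the same law $F$. The same is true if only the first $k-1$ layers are used. The atoms of $F$ form the set $\bigcup_k\mathcal A_k$, which is dense in the cube.

The translation by $e$ is optimal. Hence a Kantorovich pair satisfies $\varphi(x)+\psi(x+e)=|e|^2$ at every atom $x$. It follows that $\widetilde\varphi=\varphi+2\langle e,\cdot\rangle$ satisfies $|\widetilde\varphi(x)-\widetilde\varphi(x')|\leqslant|x-x'|^2$ for all atoms $x,x'$. Such a function on a dense subset of the cube is constant. This proves $(U)$.\medskip

\noindent\textbf{Step 3: Mixing.}
Fix a layer. Let $D$ be an event determined by its data, marks included, at times $\leqslant0$, and $D'$ an event determined by its data at times $\geqslant1$. Given $\mathcal K$, these two sets of marks depend on each other only through the linked pairs that straddle the origin. By Lemma~\ref{gadget},
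\[
|\P(D\cap D'\mid\mathcal K)-\P(D\mid\mathcal K)\P(D'\mid\mathcal K)|\leqslant2^{-m/2}.
\]
The conditional law of the marks at times $\leqslant0$ involves only the links between such times, because $\varrho$ has uniform marginals. So $\P(D\mid\mathcal K)$ depends only on the skeleton and triggers at times $\leqslant0$. Likewise $\P(D'\mid\mathcal K)$ depends only on those at times $\geqslant1$. These two variables are independent, whence $|\P(D\cap D')-\P(D)\P(D')|\leqslant2^{-m/2}$. If $D'$ concerns only times $>n$, no link connects the two sets of times, and $D,D'$ are independent.

Now $(Z_i)_{i\leqslant0}$ is a function of the data of all layers at times $\leqslant0$. Moreover $(Z_i)_{i\geqslant l}$ coincides with a function of the data at times $\geqslant l/2$, unless some start before $l/2$ covers $l$. This last event has probability at most
\[
\zeta_l=\sum_{k:\,4m_k>l}2m_k\lambda_k=O(e^{-\kappa\sqrt l})
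\]
for some $\kappa>0$. Therefore, for every $r>0$,
\[
\alpha_l\leqslant\sum_{k:\,n_k\geqslant l/2}2^{-m_k/2}+2\zeta_l=O(l^{-r}).
\]

The sequence $(X_i)$ uses only the marks of types $1$ and $4$. Given $\mathcal K$, these are independent and uniform. Hence $(X_i)$ has the same law as in the model where all marks are independent. In that model the data are i.i.d.\ in time, so the absolute regularity coefficients are at most $2\zeta_l$. The same argument applies to $(Y_i)$, with types $2$ and $3$.\medskip

\noindent\textbf{Step 4: Reduction to one layer.}
Let $n=n_k$ and $k\to\infty$. By \eqref{choice}, the higher layers cover no time in $[1,n]$ with probability tending to $1$, and we delete them. Let $\mathcal C$ be the least quadratic cost of a perfect matching between $X_{[1,n]}$ and $Y^\circ_{[1,n]}$. By Step 3,
\[
n\mathbb W_n-n|e|^2=\mathcal C+2\sum_{i=1}^n\langle e,Y_i^\circ-X_i\rangle=\mathcal C+O_\P(\sqrt n).
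\]

The times not covered by layer $k$ emit points of $\mathcal A_{k-1}$. They do so according to a process that is independent of layer $k$, has equal marginals, and has range of dependence at most $n_{k-1}+2m_{k-1}$. For each point of $\mathcal A_{k-1}$, take the absolute difference between the numbers of $X_i$ and of $Y_i^\circ$ emitted there. By \eqref{choice}, the sum of these differences has mean at most $\sqrt n\log n$. We can cancel them all by moving at most that many points $Y_i^\circ$, and each move changes $\mathcal C$ by at most $d$.

After these moves the points form clusters, one for each point of $\mathcal A_{k-1}$ and one for each site. Each cluster contains as many $X$ points as $Y^\circ$ points. The clusters have diameter at most $\delta/4$ and are at least $3\delta/4$ apart. Removing all edges between clusters and rematching their endpoints inside the clusters lowers the cost. Hence
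\[
\mathcal C=\sum_z\Phi_z+O_\P(\sqrt n\log n),
\]
where $\Phi_z$ is the optimal cost inside the cluster of site $z$.

Let $\nu_z$ be the number of starts at $z$ during $\mathcal T=(1-2m,n]$. It is binomial with mean at most $4\lambda$, and $0\leqslant\Phi_z\leqslant m\delta^2\nu_z$. Given $\mathcal K$, the $\Phi_z$ are independent. The conditional variance of their sum has mean $O(m^2\delta^4n\lambda)=o(n)$. We conclude that
\begin{equation}\label{cond}
n\mathbb W_n-n|e|^2=\Psi+O_\P(\sqrt n\log n),\qquad\Psi=\sum_z\E(\Phi_z\mid\mathcal K).
\end{equation}

\noindent\textbf{Step 5: The effect of a trigger.}
Let $\Psi_0$ be the value that $\Psi$ would take if all marks were independent. It is a function of the skeleton. Consider the events
\[
\Omega_0=\{\text{no trigger in }\mathcal T\},\qquad\Omega_1=\{\text{some trigger in }(n/3,2n/3]\}.
\]
Each is independent of the skeleton. Their probabilities tend to $\exp(-1)$ and $1-\exp(-1/3)$, which both exceed $1/4$. On $\Omega_0$ we have $\Psi=\Psi_0$.

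Call a start \emph{intact} if all its $2m$ pairs are emitted during $[1,n]$. Let $N_1$ be the number of sites with $\nu_z=2$ whose two starts are intact, one being of type $1$ in $[1,n/3]$ and the other of type $2$ in $(2n/3,n]$. Let $N_2$ be the sum of $\nu_z$ over the sites where $\nu_z\geqslant3$, or where $\nu_z=2$ and one start is not intact. Sites with $\nu_z\leqslant1$ contribute nothing to $\Psi-\Psi_0$. By Lemma~\ref{gadget}, sites with exactly two starts, both intact, contribute nonnegatively. Those counted by $N_1$ are linked on $\Omega_1$. Thus, on $\Omega_1$,
\begin{equation}\label{effect}
\Psi-\Psi_0\geqslant\frac{\delta^2}{1600\,m^4}N_1-m\delta^2N_2 .
\end{equation}

There are of order $n^2$ admissible pairs of times for $N_1$. Each consists of starts of the right types at a common site with probability at least $\lambda^2/(16n)$. Given this, the other requirements fail with probability $O(m\lambda)=o(1)$. So $\E N_1\geqslant2\kappa n\lambda^2$ for some $\kappa>0$. Changing the skeleton at one time changes $N_1$ by $O(m)$. The Efron--Stein inequality gives $\Var N_1=O(nm^2)=o(n^2\lambda^4)$. Hence $N_1\geqslant\kappa n\lambda^2$ with probability tending to $1$.

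The sites with $\nu_z\geqslant3$ contribute $O(n\lambda^3)$ to $\E N_2$. A start that is not intact either lies within $2m$ of an end of $\mathcal T$ or is followed by another start within $2m$ steps. The remaining sites therefore contribute $O(m\lambda^2+nm\lambda^3)$, and $\E N_2=O(nm\lambda^3)$. Since $m^6\lambda\to0$, the second term in \eqref{effect} is negligible. Outside an event of vanishing probability we get, on $\Omega_1$,
\[
\Psi\geqslant\Psi_0+\theta,\qquad\theta=\frac{\kappa\,\delta^2n\lambda^2}{2000\,m^4}.
\]
Note that $\theta\gg n^{1-2/d-\eta}\gg\sqrt n\log n$.

Let $t\in\R$. If $|\Psi_0-t|>\theta/2$, then $|\Psi-t|>\theta/2$ on $\Omega_0$. Otherwise $\Psi-t\geqslant\theta/2$ on $\Omega_1$, up to the exceptional event. By independence, uniformly in $t$,
\[
\P(|\Psi-t|\geqslant\theta/2)\geqslant\min(\P(\Omega_0),\P(\Omega_1))-o(1).
\]
Together with \eqref{cond}, this proves the third assertion for $n=n_k$ and all large $k$.\qed

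\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{weight}}

We may assume $\delta>0$. Let $C$ be the domination constant and $t_0=Q(\delta)$. Then $\xi^2\leqslant2C^2t_0^2+2(|\xi|-Ct_0)_+^2$ and $\delta t_0^2\leqslant\Theta(\delta)$. Moreover
\[
\E(|\xi|-Ct_0)_+^2=2C\int_{t_0}^\infty\E(|\xi|-Ct)_+\,dt\leqslant C^2\,\E(\Lambda-t_0)_+^2\leqslant C^2\Theta(\delta).
\]
Hence $\E\,w\xi^2\leqslant4C^2\Theta(\delta)$.\qed

\subsection{Proof of Lemma \ref{shapley}}

We recall the classical argument. Let $A\subset A'$ and $B'\subset B$. Take optimal matchings of $(A'\cup\{x\},B')$ and of $(A,B)$. The component of $x$ in their union is an alternating path starting at $x$. Its $\mathcal Y$-vertices are entered through edges of the first matching, so they lie in $B'$. Its $\mathcal X$-vertices other than $x$ are entered through edges of the second, so they lie in $A$. Exchanging the two matchings along this path produces matchings of $(A',B')$ and of $(A\cup\{x\},B)$ with the same total surplus. Therefore
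\[
V(A'\cup\{x\},B')+V(A,B)\leqslant V(A',B')+V(A\cup\{x\},B),
\]
which is the claim.\qed

\subsection{Proof of Lemma \ref{gadget}}

\noindent\textbf{The points.} Inscribe a regular $4m$-gon in the horizontal unit circle, with vertices numbered modulo $4m$. Its side is $\ell=2\sin(\pi/4m)\in[1/m,1/2]$. Put $\rho=\ell/\sqrt m$. Let $A(w)$ be the list of even vertices, vertex $4i$ being lifted to height $\rho w_i$ for $1\leqslant i\leqslant m$. Let $B(w')$ be the list of odd vertices, vertex $4i+1$ being lifted to height $\rho w'_i$. The other vertices stay at height $0$.

An even vertex is at horizontal distance $\ell$ from its two neighbours, and at least $2\ell$ from the origin and from the other odd vertices. There are only two ways of matching every even vertex to a neighbour, and any other matching costs at least $2m\ell^2+3\ell^2$. The two special matchings have horizontal cost $2m\ell^2$. Their vertical costs are $2\ell^2-2\rho^2S$ and $2\ell^2$, where $S=\langle w,w'\rangle$. Hence
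\[
\Phi(w,w')=2m\ell^2+2\ell^2-2\rho^2S_+ .
\]

\noindent\textbf{The law.} Below, expectations refer to the uniform law, under which $\E\cos(tS)=\cos^mt$. Let $\varrho$ have density $1+\tau$ with respect to this law, where
\[
\tau(w,w')=\tfrac12\big(\cos(\pi S/4)-2^{-m/2}\big).
\]
We have $|\tau|\leqslant1$, and $\tau$ has mean zero in each variable. It is a convolution kernel on $\{-1,1\}^m$, so its eigenvalues are its Fourier--Walsh coefficients. Since
\[
\exp(\mathrm i\pi S/4)=\prod_{j=1}^m\frac{1+\mathrm iw_jw'_j}{\sqrt2},
\]
they all have modulus at most $2^{-m/2}$. This proves the first property.

For the second, put
\[
\Gamma(t)=\Cov(\cos tS,\cos\tfrac\pi4S)=\tfrac12\cos^m(t+\tfrac\pi4)+\tfrac12\cos^m(t-\tfrac\pi4)-(\cos t\,\cos\tfrac\pi4)^m .
\]
Since $m$ is even, $x\mapsto x^m$ is convex and $\Gamma\geqslant0$. Fej\'er's formula
\[
|S|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos tS}{1-\cos t}\,dt
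\]
then gives
\[
\Cov(|S|,\cos\tfrac\pi4S)\leqslant-\frac1{4\pi}\int_{-\pi}^\pi\Gamma(t)\,dt=-\frac{1-2^{-m/2}}2\binom m{m/2}2^{-m}\leqslant-\frac1{8m}.
\]
By the symmetry of $S$, $\E\,S_+\tau=\frac14\Cov(|S|,\cos\frac\pi4S)\leqslant-1/(32m)$. Therefore
\[
\E\,\Phi\tau\geqslant\frac{\rho^2}{16m}\geqslant\frac1{16m^4},
\]
which is the second property.\qed

\begin{thebibliography}{99}
\bibitem{BDM} P. Berthet, J. Dedecker, F. Merlev\`ede. Central limit theorem and almost sure results for bivariate empirical $W_1$ distances. \emph{Ann. ISUP} 63 (2019).
\bibitem{BFK} P. Berthet, J.-C. Fort, T. Klein. A central limit theorem for Wasserstein type distances between two distinct univariate distributions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 954--982. arXiv:1710.09763.
\bibitem{Br} R. C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2 (2005).
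\bibitem{CG} B. Chor, O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.} 17 (1988).
\bibitem{DalMaso} G. Dal Maso. \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser, 1993.
\bibitem{Dede} S. Dede. An empirical central limit theorem in $L^1$ for stationary sequences. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{DM} J. Dedecker, F. Merlev\`ede. Behavior of the Wasserstein distance between the empirical and the marginal distributions of stationary $\alpha$-dependent sequences. \emph{Bernoulli} 23 (2017).
\bibitem{DR} J. Dedecker, E. Rio. On the functional central limit theorem for stationary processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).
\bibitem{dBGL} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes. Central limit theorems for general transportation costs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024), 847--873.
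\bibitem{survey} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes, D. Rodr\'iguez-V\'itores. Distributional limit theory for optimal transport. arXiv:2505.19104.
\bibitem{dBL} E. del Barrio, J.-M. Loubes. Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47 (2019), 926--951.
\bibitem{DMR94} P. Doukhan, P. Massart, E. Rio. The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994).
\bibitem{DMR95} P. Doukhan, P. Massart, E. Rio. Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995).
\bibitem{Feng} S. Feng. Fluctuations of the quadratic matching cost on the flat torus: dimensions five and higher. arXiv:2610.14304.
\bibitem{FM} S. Feng, G. Mordant. Fluctuations of the quadratic matching cost on the flat torus: dimensions two, three and four. arXiv:2609.26597.
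\bibitem{GM} S. Gou\"ezel, I. Melbourne. Moment bounds and concentration inequalities for slowly mixing dynamical systems. \emph{Electron. J. Probab.} 19 (2014).
\bibitem{HKSM} S. Hundrieser, M. Klatt, T. Staudt, A. Munk. A unifying approach to distributional limits for empirical optimal transport. \emph{Bernoulli} 30 (2024).
\bibitem{IM} R. Ibragimov, U. K. M\"uller. $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28 (2010).
\bibitem{MN} T. Manole, J. Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{Rio} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.
\bibitem{Sh} L. S. Shapley. Complements and substitutes in the optimal assignment problem. \emph{Naval Res. Logist. Quart.} 9 (1962).
\bibitem{Vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
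\end{thebibliography}
\end{document}
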